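# A Sharp Visibility Criterion for Quasi-Spherical Collapse in Any Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the central shell-focusing singularity of an $(n+2)$-dimensional Szekeres dust cloud is naked, for every $n\ge2$, any energy function and any cosmological constant. No symmetry is assumed and all causal curves are considered. The outcome is decided by the compactness of the innermost shells at the moment the singularity forms, and the critical compactness is found in closed form. For data with power series at the centre this gives a necessary and sufficient condition, including the case of equality. The critical value depends on the dipole, so non-sphericity alone can uncover a singularity. In the naked cases we construct a past-incomplete null geodesic leaving the singularity. We also give explicit conditions for global visibility and show that the critical singularities are strong.

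## I. Introduction

The collapse of spherical Tolman-Bondi-Lemaître (TBL) dust can end in a naked central singularity [1-3], and non-radial geodesics do not change the outcome [4]. For smooth data the singularity is covered in six or more dimensions [5,6]. In five dimensions there is a critical amount of inhomogeneity, established rigorously for time-symmetric data by Mizuno, Ohashi and Shiromizu [7]. Sufficient conditions for global visibility are known in spherical symmetry [2,7,8].

Much less has been proved for the quasi-spherical solutions of Szekeres [9]. They were studied in four dimensions in [10-12], and in any dimension by Debnath, Chakraborty and Barrow [13]. The last authors treated marginally bound data with a cosmological constant and time-symmetric data without one. They classified these by a necessary condition for nakedness, namely that neighbouring shells are trapped only after the centre becomes singular. They concluded that the local outcome is the same as in spherical symmetry.

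The geodesic arguments of [10-13] use radial null geodesics. Nolan and Debnath [14] showed that these exist only when there is axial symmetry. For four-dimensional marginally bound collapse they proved one sufficient condition for censorship and one for visibility along an axis of symmetry, and they left the general problem open. Harada and Jhingan [15] later found an outgoing null curve for four-dimensional data with a generic smooth expansion, and noted that such a curve implies an outgoing null geodesic. They regarded global visibility as analytically intractable in general. It has been examined in axially symmetric examples [11,16].

Here we solve the local problem for data with power series at the centre, and for a much wider class apart from certain borderline cases. Let $F(r)$ be the mass function and $R$ the area radius. The deciding quantity is the compactness $\kappa=F/R^{n-1}$ at the time of the central singularity, in the spirit of the hoop conjecture [17]. The test used in [13] amounts to $\kappa<1$ near the centre. The true threshold is a smaller constant $\kappa_*(n,\delta)$, where $\delta$ measures the central dipole. We also prove global visibility theorems without symmetry.

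Section II sets out the equations and assumptions. Sections III and IV describe the singularity and the trapped region. The local criterion is proved in section V and the global results in section VI. Section VII treats the strength of the singularity, and section VIII contains concluding remarks.

## II. Basic equations and regularity assumptions

The $(n+2)$-dimensional quasi-spherical dust solution is [13]

$$ds^2=dt^2-e^{2\alpha}dr^2-R^2e^{2\nu}|dx|^2,\qquad e^\alpha=\frac{R'+R\nu'}{\sqrt{1+f}},\tag{1}$$

$$e^{-\nu}=A|x|^2+B\cdot x+C,\qquad 4AC-|B|^2=1,\quad A>0,\tag{2}$$

$$\dot R^2=f+\frac{F}{R^{n-1}}+\ell R^2,\qquad \ell=\frac{2\Lambda}{n(n+1)},\tag{3}$$

$$\rho=\frac n2\,\frac{F'+(n+1)F\nu'}{R^n(R'+R\nu')}.\tag{4}$$

Here $x\in\mathbb R^n$ is a stereographic coordinate on $S^n$. The functions $A,B,C$, $F>0$ and $f>-1$ depend only on $r$ and are smooth for $0<r\le r_b$. We write

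$$q=\frac2{n+1},\qquad p=1-q=\frac{n-1}{n+1},\qquad k=\frac1p .$$

The letter $c$ denotes positive constants, and $X\asymp Y$ means that $X/Y$ lies between two such constants.

The function $\nu'$ is a dipole on each sphere [18]. To display this, take the vectors

$$U=(A+C,\,-B,\,C-A),\qquad N=\left(\tfrac12(|x|^2+1),\ x,\ \tfrac12(|x|^2-1)\right)$$

in an auxiliary Minkowski space of signature $(-,+,\dots,+)$. They satisfy $\langle U,U\rangle=-1$, $\langle N,N\rangle=0$, $\langle U,N\rangle=-e^{-\nu}$ and $\langle dN,dN\rangle=|dx|^2$.

Choose an orthonormal frame $E_i(r)$ of $U^\perp$ with $E_i'=D_iU$, where $D_i=\langle E_i,U'\rangle$. Then $e^\nu N=U+\sum\omega_iE_i$ defines a unit vector $\omega\in S^n$. Differentiation gives

$$\nu'=D\cdot\omega,\qquad e^{2\nu}|dx|^2=|d\omega+D^\perp dr|^2,\qquad |D|^2=|B'|^2-4A'C',\tag{5}$$

where $D^\perp=D-(D\cdot\omega)\omega$. The *dipole* $D(r)\in\mathbb R^{n+1}$ can be prescribed freely, and $D=0$ is the TBL case.

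Let the shell $r$ collapse to $R=0$ at the time $t_s(r)$, which is continuous on $[0,r_b]$ and smooth for $r>0$. We choose the origin of time so that $t_s(0)=0$. We put $F=r^{n+1}M$ and $f=r^2h$, and assume the following.

- **(a)** $M$ and $h$ are continuous at $r=0$, with $M(0)=F_0>0$, $rM'\to0$ and $rh'\to0$.
- **(b)** $t_s'\ge0$, and $t_s>0$ for $r>0$.
- **(c)** $\delta:=\limsup_{r\to0}r|D|<1$.

Condition (a) is weaker than the usual power series assumption. If $t_s'<0$ somewhere, shells cross before they focus. If $t_s$ vanishes near $r=0$, the centre is trivially censored. Condition (c) is a uniform version of the regularity condition $1+r\nu'>0$ of [13,14].

A bounded dipole has $\delta=0$. Positive $\delta$ corresponds to the term $\nu_{-1}/r$ that [13] allows in $\nu'$. An example, in which $rD$ is a constant vector, is

$$A=\tfrac12r^{\delta},\qquad B=0,\qquad C=\tfrac12r^{-\delta}.\tag{6}$$

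For $\delta>0$ the initial density is continuous at the centre but need not be smooth there.

## III. Formation of the singularity

Let $\mathcal N(r_1)$ be the region $0<r\le r_1$, $0\le t<t_s(r)$. A **signal** is a future-directed, locally Lipschitz causal curve, defined for $0<t\le t_1$, along which $r\to0$ as $t\to0$. It need not be radial, geodesic or monotone in $r$. The central singularity is **locally naked** if a signal exists and **censored** otherwise.

We need the metric in $\mathcal N(r_1)$ for small $r_1$. Put

$$a=\frac Rr,\qquad \tau=t_s-t,\qquad u_0=qF^{1/(n-1)},\qquad \epsilon(r)=r^2+|rM'|+|rh'|+t_s^{\,q}.$$

Then $\epsilon\to0$ as $r\to0$. Equation (3) gives

$$\tau=\int_0^a\frac{y^{(n-1)/2}\,dy}{\sqrt{M+hy^{n-1}+\ell y^{n+1}}}=\frac{q\,a^{1/q}}{\sqrt M}\,(1+O(a)).\tag{7}$$

Hence $a\asymp\tau^q=O(\epsilon)$, and

$$|\dot R|=\Big(\frac{u_0}\tau\Big)^{p}(1+O(\epsilon)),\qquad \frac F{R^{n-1}}=\Big(\frac{u_0}\tau\Big)^{2p}(1+O(\epsilon)),\qquad a=\frac{\tau|\dot R|}{qr}(1+O(\epsilon)).\tag{8}$$

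The $r$-derivative of the integral in (7), at fixed $a$, is $O(\epsilon\tau/r)$. Differentiating (7) at fixed $t$ therefore gives $a'=|\dot a|\,(t_s'+O(\epsilon\tau/r))$, so that

$$R'=a\,(1+O(\epsilon))+|\dot R|\,t_s'.\tag{9}$$

By (b) and (c) we have $R'>R|D|$, so no shells cross near the centre. The numerator of (4) is $\asymp r^n$, and so $\rho\ge c/(\tau^2+rt_s'\tau)>0$. In particular, if $rt_s'$ is bounded, the density diverges along every signal.

For a positive non-decreasing function $u(r)$, define

$$L_u(t,r)=\Big(\frac u\tau\Big)^p\Big(t_s'+b\,\tau\frac{u'}u\Big),\qquad b=\frac{(n-1)(1-\delta)}2 .\tag{10}$$

Since $u_0'/u_0=(k/r)(1+O(\epsilon))$, equation (8) gives

$$(1-\delta)a=b\,\tau|\dot R|\,\frac{u_0'}{u_0}\,(1+O(\epsilon)).$$

Both terms in (10) are non-negative, so (9) yields, uniformly in $t$ and $\omega$,

$$e^\alpha\ge(1-o(1))\,L_{u_0}.\tag{11}$$

A curve $t=T(r)$, $\omega=\omega_0$ is causal when $T'\ge W$, where $W=(e^{2\alpha}+R^2|D^\perp|^2)^{1/2}$. For every $\omega_0$ the same estimates give

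$$W\le c\,L_{u_0}.\tag{12}$$

Now suppose that $rD$ tends to a vector $D_0$, as it always does when $\delta=0$. Put $\epsilon_1=\epsilon+|rD-D_0|$ and choose $\omega_0$ with $D_0\cdot\omega_0=-\delta$. Then $RD\cdot\omega_0=-a(\delta+O(\epsilon_1))$ and $R|D^\perp|=O(a\epsilon_1)$. Hence

$$W=(1+O(\epsilon_1))\,L_{u_0}.\tag{13}$$

Thus the lower bound (11), which restricts all causal curves, is attained asymptotically in the direction $\omega_0$.

## IV. Trapped surfaces

The sphere $S_{t,r}$ has outgoing null normal $\partial_t+e^{-\alpha}\partial_r$ in the coordinates (1), with expansion

$$\Theta=\frac nR\left(\sqrt{1+f}+\dot R\right).\tag{14}$$

We call the sphere untrapped if $\Theta>0$ and trapped otherwise. We define the **compactness** at the time of the central singularity, and a related ratio, by

$$\kappa(r)=\frac{F(r)}{R(0,r)^{n-1}},\qquad \sigma_0(r)=\frac{t_s(r)}{u_0(r)} .$$

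By (8),

$$\kappa=\sigma_0^{-2p}\,(1+O(\epsilon)).\tag{15}$$

The apparent horizon lies at $\tau=u_0(1+O(\epsilon))$. To leading order, the test of [13] is therefore $\sigma_0>1$, or $\kappa<1$.

The area radius can increase along a causal curve in the trapped region of a Szekeres space-time. There is, however, a substitute for its monotonicity, which extends an inequality of [14]. Suppose that $R'>R|D|$ in $\mathcal N(r_1)$. At trapped points of any future-directed causal curve,

$$dR\le R'dr-\sqrt{1+f}\,dt\le R'dr-(R'-R|D|)\,|dr|\le R|D|\,dr .$$

Hence

$$R\,\exp\int_r^{r_1}|D|\,dr\quad\text{is non-increasing in the trapped region.}\tag{16}$$

In particular, no causal curve leaves the singularity at $r>0$.

We shall need the following consequence.

**(K)** *For each $\eta>0$ there is a compact subset of $\mathcal N(r_1)$ containing the part $t\ge\eta$ of every causal curve in $\mathcal N(r_1)$ that ends on an untrapped sphere.*

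Indeed, $t_s(r)>\eta$ forces $r\ge r_\eta>0$. On these shells $\dot R\to-\infty$ uniformly as $\tau\to0$, so $R\ge R_\eta>0$ at untrapped points. Following any trapped stretch of the curve to its future end and using (16), we get $R\ge R_\eta\exp(-\int_{r_\eta}^{r_1}|D|\,dr)$ on that stretch. These bounds define the compact set.

## V. Geodesics and local visibility

### A. The comparison equation

In view of (11) and (13) we study

$$\frac{dt}{dr}=L_u(t,r).\tag{17}$$

Comparison methods are familiar from spherical collapse [4,19]. The difficulty here is that we have no control of $t_s'$ beyond its sign. We remove it by a change of variable.

Put $z=\tau/u$, $\sigma=t_s/u$ and $V=z^{-p}$. Then (17) reads

$$\tau'=(1-V)\,t_s'-bV\tau\,\frac{u'}u.\tag{18}$$

For $z>1$, let $\Phi(z)$ be a primitive of $1/(1-V)$. It increases from $-\infty$ to $\infty$. Define

$$G(z)=z\,\frac{1+bV}{1-V},\qquad J=\Phi-G,\qquad w=\Phi(z)-\sigma .$$

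Equation (18) becomes

$$w'=\frac{u'}u\,\big(\sigma-G(z)\big)=\frac{u'}u\,\big(J(z)-w\big),\qquad \Phi(z)=w+\sigma,\tag{19}$$

in which $t_s'$ no longer appears. Using $bq=p(1-\delta)$ we find

$$\frac{dG}{dz}=\frac{1-(1+\delta p)V-bV^2}{(1-V)^2},\qquad \frac{dJ}{dz}=\frac{V(\delta p+bV)}{(1-V)^2}>0.\tag{20}$$

So $G$ has a single minimum $\sigma_*=G(z_*)$ at $z_*=V_*^{-k}$, where

$$\boxed{\;V_*=\frac{2}{1+\delta p+\sqrt{(1+\delta p)^2+4b}},\qquad \sigma_*=\frac{1+bV_*}{V_*^{\,k}\,(1-V_*)},\qquad \kappa_*:=\sigma_*^{-2p}.\;}\tag{21}$$

Note that $\sigma_*>z_*>1$. We derive three properties of (17).

**(P1)** *If $\sigma\ge\sigma_*$ on $(0,r_1]$, there is a solution on $(0,r_1]$ with $t\ge0$, $t(0+)=0$ and $z\ge z_*$. If instead $u\to0$ and $\sigma\ge\sigma_*-cu^\beta$ for some $\beta>0$, the same holds for small $r_1$, with $z\ge z_1$ for some $z_1>1$.*

Put $w_*=\Phi(z_*)-\sigma_*=J(z_*)$. In the first case, $w=w_*$ implies $z\ge z_*$, and so $J(z)-w\ge0$. Thus the constant $w_-=w_*$ is a subsolution of (19).

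In the second case take $w_-=w_*-(2c/\beta)u^\beta$. At $w=w_-$ we have

$$\Phi(z)\ge\Phi(z_*)-(c+2c/\beta)\,u^\beta .\tag{22}$$

As a function of $\Phi$, $J$ is increasing and has slope $1$ at $z_*$. Hence, for small $u$,

$$J(z)-w_-\ge-cu^\beta-O(u^{2\beta})>-2cu^\beta=u\,\frac{dw_-}{du},$$

and $w_-$ is again a subsolution.

Now let $r_j\downarrow0$, and let $T_j$ solve (17) with $T_j(r_j)=0$. Initially $z=\sigma$ and $w=\Phi(\sigma)-\sigma$. This expression increases with $\sigma$ and exceeds $w_*$ at $\sigma=\sigma_*$. So $w>w_-$ initially, taking $r_1$ small in the second case, and $w\ge w_-$ thereafter.

It follows that $z\ge z_*$ in the first case, and $z\ge z_1>1$ in the second by (22). Each $T_j$ therefore extends to $r_1$. By uniqueness the $T_j$ increase with $j$, and on compact intervals they stay away from $\tau=0$. Their limit $T$ solves (17), and $0\le T<t_s$ gives $T(0+)=0$.

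**(P2)** *Let $u'>0$. A solution that has $z\le1$ at some point cannot be continued beyond the radius at which $u^p$ has grown by the factor $1+1/b$.*

For $z\le1$, equation (18) gives $\tau'\le-bV\tau u'/u<0$. So $z$ remains at most $1$, and $(\tau^p)'\le-b\,(u^p)'$. Integration proves the claim.

**(P3)** *Let $u'>0$ and $\sigma\le\sigma_1<\sigma_*$. Along any solution with $t\ge0$, $u$ can grow at most by a fixed factor.*

We may take $\sigma_1>1$. While $z>1$ we have $z\le\sigma\le\sigma_1$, and (19) gives

$$\frac{d\,e^{pw}}{d\ln u}\le-p\,e^{-p\sigma_1}\,e^{p\Phi(z)}\big(G(z)-\sigma_1\big)\le-c .$$

The last step holds because $G\ge\sigma_*>\sigma_1$, and because $e^{p\Phi}\asymp z-1$ and $G\asymp(z-1)^{-1}$ as $z\to1$. Since $0<e^{pw}\le e^{p\Phi(\sigma_1)}$, the solution keeps $z>1$ only for a bounded interval of $\ln u$. After that (P2) applies.

### B. Absence of signals

Fix $\mu\in(0,1)$ and put $u=\mu u_0$, so that $L_u=\mu^pL_{u_0}$. By (11), $e^\alpha>L_u$ in $\mathcal N(r_1)$ for small $r_1$. If $T$ solves (17), the function $t-T(r)$ then has timelike gradient near its zero set. A future-directed causal curve therefore cannot pass from $t\ge T(r)$ to $t<T(r)$.

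Suppose a causal curve passes through $(t_2,r_2)$ and later reaches $r_3\in(r_2,r_1]$. Let $T$ be the solution with $T(r_2)=t_2$. We claim that $T$ exists up to $r_3$.

Consider the curve from its last visit to $r_2$ until its first arrival at $r_3$. If $T$ ceased to exist at some $\bar r\le r_3$, we would have $T\to t_s(\bar r)$ there. The curve would then reach $\bar r$ with $t\ge t_s(\bar r)$, which is impossible. This proves the claim.

A signal reaches some fixed $r_3$ after passing through every smaller $r_2$, and $u(r_3)/u(r_2)\to\infty$ as $r_2\to0$. If $\limsup\sigma_0<\sigma_*$, this contradicts (P3) when $\mu$ is close to $1$. So there is no signal in that case.

In the same way, (P2) shows that every signal satisfies

$$\tau>\mu u_0\quad\text{near its beginning, for each }\mu<1.\tag{23}$$

Since $\tau\le t_s$, a signal also requires $\liminf\sigma_0\ge1$.

### C. Existence of signals

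We choose $u\ge u_0$ so that $W\le L_u$ and (P1) applies. There are three cases.

1. If $\sigma_0\to\infty$, take $u=\mu u_0$ with $\mu$ large and use (12).
2. If $rD$ converges and $\liminf\sigma_0>\sigma_*$, take $u=\mu u_0$ with $\mu$ slightly above $1$ and use (13).
3. If $\epsilon_1=O(r^\beta)$ and $\sigma_0\ge\sigma_*-O(r^\beta)$, take $u=(1+cr^\beta)u_0$ with $c$ large. Then $L_u\ge(1+cr^\beta)^pL_{u_0}\ge W$ for small $r$, and $\sigma\ge\sigma_*-O(u^{p\beta})$.

In each case the solution $T$ of (P1) gives a signal $t=T(r)$, $\omega=\omega_0$. For $0\le t\le T(r)$ we have $\tau\ge z_1u_0$. By (8), the spheres $S_{t,r}$ in this range are untrapped when $r$ is small.

In case 1, and whenever $\delta=0$, the direction $\omega_0$ is arbitrary. Every dust particle near the centre then sees the singularity.

### D. From signals to null geodesics

These signals are generally not geodesics. The idea of passing from a causal curve to a geodesic appears in [15]. We carry it out by minimizing the arrival time, which also gives incompleteness by a time-reversed form of Penrose's argument [20].

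We use two standard facts about a spacelike submanifold $S$ of codimension two ([21], chapter 10).

- A causal curve joining a point to $S$ can be deformed into a timelike one, unless it is a null geodesic normal to $S$ with no focal point of $S$ in its interior.
- If a normal null geodesic with tangent $K$ leaves $S$ with expansion $-\Theta<0$, and $R_{ij}K^iK^j\ge0$, it has a focal point within affine distance $n/\Theta$, provided it extends that far.

Suppose that $R'>R|D|$ and $\rho\ge0$ in $\mathcal N(r_1)$. Suppose also that some signal first reaches $r_1$ at time $t_1$, and that $S_{t,r_1}$ is untrapped for $0\le t\le t_1$. Here $r_1$ need not be small. Let $t_*$ be the infimum of the first arrival times of signals at $r_1$.

Fix $\bar r\le r_1/2$. On the compact set $\bar r\le r\le2\bar r$, $0\le t\le t_s(\bar r)/2$ we have $e^\alpha\ge c(\bar r)>0$. Hence there is $\eta(\bar r)>0$ such that all signals satisfy

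$$r\le2\bar r\quad\text{for }t\le\eta(\bar r).\tag{24}$$

In particular $t_*>0$.

Take a minimizing sequence of signals. By (K) and the Arzelà-Ascoli theorem, a subsequence converges locally uniformly on $(0,t_*]$ to a causal curve $\gamma$ ending on $S=S_{t_*,r_1}$. By (24), $\gamma$ is a signal.

No point of $\gamma$ can be joined to $S$ by a timelike curve. Otherwise, since chronological futures are open, some signal would reach $r_1$ before $t_*$. Thus $\gamma$ is a null geodesic, normal to $S$ and free of focal points.

It arrives from $r<r_1$, so its tangent at $S$ is the outgoing normal, whose expansion $\Theta$ is positive. Followed into the past, it leaves $S$ with expansion $-\Theta$, and $R_{ij}K^iK^j=\rho\,(K^t)^2\ge0$. Its affine length is therefore at most $n/\Theta$.

Collecting parts B, C and D, and using (15), we have proved the following. All limits are taken as $r\to0$.

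**Theorem 1.** *Assume (a)-(c), with any $n\ge2$, $f$ and $\Lambda$, and let $\kappa_*=\kappa_*(n,\delta)$ be given by (21).*

1. *If $\liminf\kappa>\kappa_*$, or if $\limsup\kappa>1$, the central singularity is censored.*
2. *If $\kappa\to0$, or if $rD$ converges and $\limsup\kappa<\kappa_*$, it is locally naked.*
3. *If $\epsilon_1=O(r^\beta)$ and $\kappa\le\kappa_*+O(r^\beta)$ for some $\beta>0$, it is locally naked.*

*In cases 2 and 3 a past-incomplete null geodesic leaves the singularity.*

### E. Classification of the initial data

Suppose now that $M$, $h$ and $t_s$ are smooth on $[0,r_b]$, odd powers of $r$ being allowed, and that $rD=D_0+O(r^\beta)$. Write

$$t_s=\chi r^j+O(r^{j+1}),\qquad\chi>0,$$

with $j=\infty$ if all Taylor coefficients vanish. Then $\sigma_0=\chi\,r^{j-k}(1+O(r))/(qF_0^{1/(n-1)})$, and Theorem 1 leaves no case undecided.

**Corollary.** *For such data the central singularity is locally naked if and only if*

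$$j<\frac{n+1}{n-1},\qquad\text{or}\qquad j=\frac{n+1}{n-1}\ \text{ and }\ \chi\ge\frac{2\,\sigma_*(n,\delta)}{n+1}\,F_0^{1/(n-1)}.\tag{25}$$

In particular, data with $j\ge2$ are censored in six or more dimensions, for all $f$, $\Lambda$ and $\delta<1$.

To find $\chi$, label the shells by $R(t_i,r)=r$ on an initial slice from which they collapse. Then

$$t_s-t_i=\int_0^1\left(h+Ma^{1-n}+\ell a^2\right)^{-1/2}da .$$

Consider the two families of [13], with $M=F_0+F_jr^j+\dots$ and $F_j<0$.

- For $f=0$ and $F_0+\ell>0$, the integral equals $q\int_0^1(M+\ell y^2)^{-1/2}dy$. Hence $\chi=-qF_j/(2F_0\sqrt{F_0+\ell})$.
- For time-symmetric data with $\Lambda=0$, it equals $I_nM^{-1/2}$, with $I_2=\pi/2$ and $I_3=1$. Hence $\chi=-I_nF_j/(2F_0^{3/2})$.

**Table I.** Necessary and sufficient conditions for local nakedness.

| Dimension | $j$ | Marginally bound | Time-symmetric, $\Lambda=0$ |
|---|---|---|---|
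| any | 1 | always | always |
| 4 | 2 | always | always |
| 4 | 3 | $F_3\le-2\sigma_*F_0^{5/2}\sqrt{1+\Lambda/(3F_0)}$ | $F_3\le-\frac8{3\pi}\sigma_*F_0^{5/2}$ |
| 5 | 2 | $F_2\le-2\sigma_*F_0^{2}\sqrt{1+\Lambda/(6F_0)}$ | $F_2\le-\sigma_*F_0^2$ |
| all other cases | | never | never |

The thresholds tabulated in [13] are these with $\sigma_*$ replaced by $1$. Table II shows that the correction is about an order of magnitude.

**Table II.** The constants (21).

| $\delta$ | $\sigma_*$ (4D) | $\kappa_*$ (4D) | $\sigma_*$ (5D) | $\kappa_*$ (5D) |
|---|---|---|---|---|
| $0$ | $(26+15\sqrt3)/4\approx13.0$ | 0.181 | $(11+5\sqrt5)/2\approx11.1$ | 0.090 |
| $1/2$ | 11.2 | 0.199 | 8.95 | 0.112 |
| $\to1$ | $256/27$ | 0.223 | $27/4$ | 0.148 |

For $\delta=\Lambda=0$ we recover the known four-dimensional marginally bound value $F_3/F_0^{5/2}=-25.99$ [3,11], and the five-dimensional time-symmetric threshold of [7].

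Since $G$ increases with $b$, the constant $\sigma_*$ decreases strictly with $\delta$. For example, take $n=3$, $f=\Lambda=0$ and $F=F_0r^4-20F_0^2r^6$ near the centre, so that $\sigma_0\to10$. The spherical solution is censored. The solution with the same $R(t,r)$ and the dipole (6), with $\delta=1/2$, is naked.

## VI. Global visibility

In this section we assume that $R'>R|D|$, $\rho\ge0$ and $\dot R\le0$ throughout $\mathcal N(r_b)$.

The boundary $r=r_b$ has induced metric $dt^2-R^2|d\omega|^2$ and second fundamental form $\sqrt{1+f}\,R\,|d\omega|^2$. Neither involves $D$. The cloud therefore matches the spherical vacuum solution with mass parameter $F(r_b)$ exactly as a TBL cloud does, as Bonnor [22] found for $n=2$. We call the singularity **globally naked** if a null geodesic from it reaches $R=\infty$ in this exterior.

It is enough to verify the hypotheses of section V D with $r_1=r_b$. The geodesic obtained there is normal to a boundary sphere with $\Theta>0$. It continues as a radial null geodesic of the exterior, along which $R$ is an increasing affine function of the affine parameter. In particular, every naked model of Theorem 1 is globally naked if the cloud is cut off at a small enough radius.

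For a cloud of arbitrary size, put $\bar R(r)=R(0,r)$. Suppose there are constants $\theta\in(0,1)$, $g$ and $v$ such that, on every shell,

$$\sqrt{1+f}\ge g,\qquad |\dot R|\le v\ \text{ while }\ \theta\bar R\le R\le\bar R,\qquad 2v<(1-\theta)g .\tag{26}$$

Fix any $x$ and follow the null curve $dt/dr=e^\alpha$ from $t=0$, $r=r_j$. As long as $R\ge\theta\bar R$ on it,

$$(g-v)\frac{dt}{dr}\le\left(\sqrt{1+f}+\dot R\right)\frac{dt}{dr}=\frac{dR}{dr}+R\nu'\le\frac{dR}{dr}+\bar R' .$$

Here $dR/dr$ is taken along the curve, and we used $R|D|\le\bar R|D|<\bar R'$. Integration gives $(g-v)t\le R+\bar R$.

The shell being crossed has fallen with speed at most $v$ since $t=0$, so $\bar R-R\le vt$. Eliminating $t$,

$$R\ge(1-2v/g)\,\bar R>\theta\bar R .$$

The curve therefore never leaves the region $R>\theta\bar R$, in which all spheres are untrapped, and it reaches $r_b$. As $r_j\to0$ these curves increase to a signal, exactly as in (P1).

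If $\Lambda=0$ and $f\le0$, put $\bar\kappa=\sup\kappa$. Equation (3) at $t=0$ gives $f\ge-\bar\kappa$. We may then take $g^2=1-\bar\kappa$, $v^2=\bar\kappa\,\theta^{1-n}$ and $\theta=p$, and (26) becomes

$$\bar\kappa<\left[1+\frac{(n+1)^{n+1}}{(n-1)^{n-1}}\right]^{-1}.\tag{27}$$

In the marginally bound case we can find the best constant. Let $f=\Lambda=0$, and suppose that $\nu'(r,x)\le0$ for all $r$ at one fixed $x$. This holds, for instance, if $C$ is non-decreasing, whatever $B(r)$ may be.

Here $R^{1/q}=\sqrt F\,\tau/q$. So $\kappa=\sigma_0^{-2p}$ and $R'=L_{u_0}$ hold exactly, with $b=(n-1)/2$ in (10). Also $\rho\ge0$ gives $u_0'\ge0$. If $\kappa\le\kappa_*(n,0)$ everywhere, (P1) supplies a solution of $T'=R'\ge e^\alpha$ on all of $(0,r_b]$. This is a signal in the direction $x$, and $|\dot R|\le V_*<1$ for $0\le t\le T(r)$. We have proved the following.

**Theorem 2.** *Under the assumptions of this section, the singularity is globally naked in each of these cases.*

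1. *Condition (26) holds, with any $f$, $\Lambda$ and dipole.*
2. *$\Lambda=0$, $f\le0$ and (27) holds, with any dipole. The bound is $1/28$ in four dimensions and $1/65$ in five.*
3. *$f=\Lambda=0$, $\nu'\le0$ in one comoving direction, and $\kappa\le\kappa_*(n,0)$ on $(0,r_b]$.*

The constant in case 3 cannot be raised. The TBL cloud with $F=F_0r^{n+1}$ and $t_s$ proportional to $u_0$ has constant $\kappa$. By Theorem 1 it is censored whenever $\kappa>\kappa_*(n,0)$.

For examples of case 2, take $n=2$ or $3$, $f=\Lambda=0$ and $t_s=\chi r^2$. Let $F$ be smooth, non-decreasing and equal to $F_0r^{n+1}$ near the centre. Let $D$ be any bounded dipole with $|D|\le F'/((n+1)F)$. Then

$$\frac{R'}R=\frac{F'}{(n+1)F}+\frac{q\,t_s'}\tau>|D|,$$

and $\rho\ge0$. Since $k\ge2$, we have $\bar\kappa\le(c/\chi)^{2p}$. For large $\chi$ all these clouds are globally naked, however the dipole turns from shell to shell.

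## VII. Strength of the singularity

Let $\lambda$ be the affine parameter of a null geodesic, measured from the singularity, and let $K^i=dx^i/d\lambda$. By Clarke and Królak [23], a sufficient condition for a strong singularity in the sense of Tipler [24] is

$$\liminf_{\lambda\to0}\lambda^2R_{ij}K^iK^j>0.\tag{28}$$

Suppose that $t_s$ and $rt_s'$ are $O(r^k)$, as in the critical case $j=k$ of (25). Consider any past-incomplete null geodesic that is a signal.

Near its beginning, (23) gives $\tau\asymp r^k$. By (7)-(9),

$$R\asymp r^k,\qquad|\dot R|\asymp1,\qquad R'\asymp R'+R\nu'\asymp r^{k-1}.$$

From $dt\ge e^\alpha|dr|$ and $t<t_s$ we get $t\asymp r^k$. Equation (4) then gives $\rho\asymp r^{-2k}\asymp t^{-2}$.

Differentiating (3) with respect to $r$ gives $\dot R'=O(1/r)$. Hence both $\dot R/R$ and $\dot\alpha=(\dot R'+\dot R\nu')/(R'+R\nu')$ are $O(1/t)$. The $t$-component of the geodesic equation is

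$$\frac{dK^t}{d\lambda}=-\dot\alpha\,e^{2\alpha}(K^r)^2-\frac{\dot R}R\,R^2e^{2\nu}|K^x|^2 .$$

With the null condition, this gives $|d\ln K^t/dt|\le c/t$. Therefore

$$\lambda\,K^t(t)\ge\int_{t/2}^t\frac{K^t(t)}{K^t(s)}\,ds\ge2^{-c-1}\,t .$$

Since $\lambda^2R_{ij}K^iK^j=\rho\,(\lambda K^t)^2$, condition (28) follows.

**Theorem 3.** *If $t_s$ and $rt_s'$ are $O(r^k)$, condition (28) holds along every past-incomplete null geodesic from the central singularity. In particular, the naked singularities with $j=3$ in four dimensions and $j=2$ in five dimensions are strong.*

## VIII. Discussion and conclusions

The visibility of the central Szekeres singularity is governed by the compactness of the surrounding shells when it forms. For data with power series at the centre, (25) is a complete answer to the local question left open in [14], in every dimension and for any energy function and cosmological constant.

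The result confirms the dimensional bound found in [13]: without a linear term in the data, naked singularities occur only in four and five dimensions. It corrects that analysis in two respects. The critical inhomogeneity is larger by the factor $\sigma_*$, and it agrees with the spherical value only when $\delta=0$. Theorem 2 shows that global visibility can also be established without symmetry and without integrating the geodesic equations.

Theorem 1 does not decide every case outside the power series class. It leaves open a compactness that oscillates across $\kappa_*$ or approaches it without a power-law rate. It also leaves open the range $0<\lim\kappa\le\kappa_*$ when $rD$ has no limit, and the degenerate case $\delta=1$. Finally, all the results concern the Szekeres family, and we make no claim about perturbations that leave it.

## References

[1] D. M. Eardley and L. Smarr, *Phys. Rev. D* **19**, 2239 (1979).

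[2] D. Christodoulou, *Commun. Math. Phys.* **93**, 171 (1984).

[3] P. S. Joshi and I. H. Dwivedi, *Phys. Rev. D* **47**, 5357 (1993); T. P. Singh and P. S. Joshi, *Class. Quantum Grav.* **13**, 559 (1996).

[4] F. C. Mena and B. C. Nolan, gr-qc/0108008; B. C. Nolan and F. C. Mena, gr-qc/0203078.

[5] A. Banerjee, U. Debnath and S. Chakraborty, gr-qc/0211099.

[6] R. Goswami and P. S. Joshi, gr-qc/0212097 and gr-qc/0405049.

[7] R. Mizuno, S. Ohashi and T. Shiromizu, arXiv:1607.02698.

[8] N. Ortiz and O. Sarbach, arXiv:1106.2504; S. Jhingan and S. Kaushik, arXiv:1406.3087.

[9] P. Szekeres, *Commun. Math. Phys.* **41**, 55 (1975); *Phys. Rev. D* **12**, 2941 (1975).

[10] P. S. Joshi and A. Królak, *Class. Quantum Grav.* **13**, 3069 (1996).

[11] S. S. Deshingkar, S. Jhingan and P. S. Joshi, *Gen. Rel. Grav.* **30**, 1477 (1998).

[12] S. M. C. V. Gonçalves, *Class. Quantum Grav.* **18**, 4517 (2001).

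[13] U. Debnath, S. Chakraborty and J. D. Barrow, gr-qc/0305075.

[14] B. C. Nolan and U. Debnath, *Phys. Rev. D* **76**, 104046 (2007).

[15] T. Harada and S. Jhingan, arXiv:1512.08639.

[16] D. Dey, P. S. Joshi, K. Mosani and V. Vertogradov, arXiv:2103.07190.

[17] K. S. Thorne, in *Magic Without Magic*, ed. J. Klauder (Freeman, San Francisco, 1972).

[18] C. Hellaby and A. Krasiński, *Phys. Rev. D* **66**, 084011 (2002).

[19] R. Giambò, F. Giannoni, G. Magli and P. Piccione, *Commun. Math. Phys.* **235**, 545 (2003).

[20] R. Penrose, *Phys. Rev. Lett.* **14**, 57 (1965).

[21] B. O'Neill, *Semi-Riemannian Geometry* (Academic Press, New York, 1983).

[22] W. B. Bonnor, *Commun. Math. Phys.* **51**, 191 (1976).

[23] C. J. S. Clarke and A. Królak, *J. Geom. Phys.* **2**, 127 (1986).

[24] F. J. Tipler, *Phys. Lett. A* **64**, 8 (1977).
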